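\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Si}{\operatorname{Si}}

\begin{document}

\title[]{A folding inequality for autoconvolutions \\ with an application to Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonnegative integrable function $f$ supported in $[-1/4,1/4]$ satisfies
$$ \sup_{x \in \mathbb{R}}{\int_{\mathbb{R}}{f(t)f(x-t)dt}} \geq 1.355\left(\int_{-1/4}^{1/4}{f(x)dx} \right)^2.$$
This improves the constants $1.28$ of Cloninger \& Steinerberger and $1.2937$ of Kim \& Pilanci. As a consequence, a $g$-Sidon subset of $\{1,\dots,n\}$ has at most $1.215\sqrt{gn}$ elements. The main new ingredient is an $L^2$ estimate for the difference between the autocorrelation of $f$ and one of its translates. The numerical part of the proof can be checked with a pocket calculator.
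\end{abstract}
\maketitle

\section{Introduction}
\subsection{Sidon sets.}
Call $A \subset \{1,2,\dots,n\}$ a $g$-Sidon set if no integer can be written as $a+b$ for more than $g$ ordered pairs $(a,b) \in A \times A$, and let $\beta_g(n)$ be the largest size of such a set. Counting pairs gives $\beta_g(n) \leq \sqrt{2gn}$. This is the correct order of magnitude for $g \geq 2$, so the question concerns the constant. Cilleruelo, Ruzsa \& Vinuesa \cite{crv} proved that there is a number $\sigma$ with
$$ \lim_{g \rightarrow \infty} \liminf_{n \rightarrow \infty} \frac{\beta_g(n)}{\sqrt{gn}} = \sigma = \lim_{g \rightarrow \infty} \limsup_{n \rightarrow \infty} \frac{\beta_g(n)}{\sqrt{gn}}.$$
Its value is not known.

\subsection{The continuous problem.}
Let $c$ be the largest constant such that
$$ \|f*f\|_{L^{\infty}(\mathbb{R})} \geq c \left(\int_{-1/4}^{1/4}{f(x)dx}\right)^2, \qquad \mbox{where} \quad (f*f)(x) = \int_{\mathbb{R}}{f(t)f(x-t)dt},$$
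for all nonnegative integrable $f$ supported in $[-1/4,1/4]$. This problem goes back to Schinzel \& Schmidt \cite{sch}, and it is shown in \cite{crv} that $c = 2/\sigma^2$. The successive lower bounds are
\begin{align*}
c &\geq 1.15 \qquad &&\mbox{Cilleruelo, Ruzsa \& Trujillo \cite{crt}} \\
&\geq 1.178 &&\mbox{Green \cite{green}}\\
&\geq 1.182 &&\mbox{Martin \& O'Bryant \cite{mo1}}\\
&\geq 1.25 &&\mbox{Yu \cite{yu}}\\
&\geq 1.262 &&\mbox{Martin \& O'Bryant \cite{mo2}}\\
&\geq 1.2748 &&\mbox{Matolcsi \& Vinuesa \cite{mv}}\\
&\geq 1.28 &&\mbox{Cloninger \& Steinerberger \cite{cs}}\\
&\geq 1.2802 &&\mbox{Ivanisvili \& Xie \cite{ix}}\\
&\geq 1.2937 &&\mbox{Kim \& Pilanci \cite{kp}.}
\end{align*}
The first six use Fourier analysis. The bound in \cite{cs}, which is refined in \cite{ix}, comes from a case analysis that took about $20{,}000$ CPU hours, and the one in \cite{kp} comes from a semidefinite program certified in interval arithmetic. We also recall an announcement of $1.292$ by Piterbarg, Bajaj \& Vincent, based on superposing the kernel of \cite{mo2,mv} at several scales, which we have not been able to consult. In the other direction, explicit step functions give $c \leq 1.5029$; see \cite{repo,kp} for the history of these examples.

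\subsection{The result.} We return to the Fourier approach and remove about $29\%$ of the remaining gap.

\begin{thm} If $f:\mathbb{R} \rightarrow \mathbb{R}_{\geq 0}$ is integrable and supported in $[-1/4,1/4]$, then
$$ \|f*f\|_{L^{\infty}(\mathbb{R})} \geq 1.355 \left(\int_{-1/4}^{1/4}{f(x)dx} \right)^2.$$
\end{thm}

The bounds of \cite{cs} and \cite{kp} correspond to $\sigma \leq 1.25$ and $\sigma \leq 1.2434$. Passing from functions to sets as in \cite{mo2}, we obtain the following.

\begin{cor} For all $g,n \geq 1$ we have $\beta_g(n) \leq 1.215\sqrt{gn}$. In particular, $\sigma \leq 1.215$.
\end{cor}

The framework is that of Yu \cite{yu}, in the analytic form given to it by Martin \& O'Bryant \cite{mo2} and Matolcsi \& Vinuesa \cite{mv}: the autoconvolution is studied together with the autocorrelation. We make three changes. The $L^2$ estimate in those papers is replaced by a folded version, the autocorrelation is controlled near the ends of its support by means of a hyperbolic cosine, and we use a different kernel adapted to these two estimates.

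\section{Some intuition}
From now on, $f \geq 0$ is supported in $[-1/4,1/4]$ and has integral $1$. We write $I = [-1/2,1/2]$ and
$$ h = f*f, \qquad r(x) = \int_{\mathbb{R}}{f(t)f(x+t)dt}, \qquad M = \|h\|_{L^{\infty}},$$
and we may assume $M < \infty$. Both $h$ and $r$ are probability densities on $I$, so $M \geq 1$. With the convention $\widehat{f}(\xi) = \int f(x)e^{-2\pi i x \xi}dx$, we have $\widehat{h} = \widehat{f}^{\,2}$ and $\widehat{r} = |\widehat{f}|^2$. Since $h \in L^2$, this shows that $r \in L^2$ as well.

Yu's observation is that $h+r$ has nonnegative cosine coefficients:
\begin{equation}\label{eq:yu}
\frac12 \int_I (h(x)+r(x))\cos(2\pi k x)dx = a_k^2, \qquad \mbox{where} \quad a_k = \int_{\mathbb{R}} f(x)\cos(2\pi k x)dx.
\end{equation}
Since $f$ lives on only half of a period, the $a_k$ cannot all be small, and so $h+r$ has a peak at the origin. The function $h$ contributes at most $M$ to that peak and $r$ has to supply the rest. In \cite{mo2,mv} the contribution of $r$ is limited by
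$$ \int_I r^2 = \int_I h^2 \leq M.$$

However, $|\widehat{r}| = |\widehat{h}|$ says more: every translation-invariant quadratic form takes the same value on $r$ and on $h$. Cut $I$ slightly to the left of the origin, slide the left piece to the right until it ends at $1/2$, and subtract it from the right piece. We call this folding. The squared $L^2$ norm of the folded function turns out to be such a form. For $h$ there is a lot of cancellation, because the nonnegative function $M-h$ has total mass only $M-1$ on $I$ (a fact already exploited in \cite{crt}). The same cancellation must then occur for $r$. Thus $r$ can have a broad peak at the origin only if it is also large near $\pm 1/2$. But near $\pm 1/2$ the function $r$ is dominated by $h$ in an averaged sense, and $h+r$ is small there. Making this quantitative leads to the following statement.

\begin{thm}[Full result] With $f$ and $M$ as above,
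$$ 0.2351\, M + \sqrt{0.3248\left(\frac{13}{12}M^2 - M\right)} \geq 0.7728.$$
\end{thm}

The left-hand side is increasing for $M \geq 1$, and at $M = 1.355$ it is less than $0.3186 + 0.4539 = 0.7725$. Hence $M > 1.355$, which is the theorem in the introduction.

\section{Details and Proofs}
\subsection{Folding.} Let $0 < \delta < 1/2$ and $u = 1/2 + \delta$. We will eventually take $\delta = 1/24$.

\begin{lemma}[Folding inequality]\label{lem:fold} We have
$$ \int_{-\delta}^{1/2} (r(x) - r(x-u))^2 dx \leq 2uM^2 - M.$$
\end{lemma}
\begin{proof}
For a real $\phi \in L^2(\mathbb{R})$ supported in $I$, put
$$ Q(\phi) = \int_{-\delta}^{1/2} (\phi(x) - \phi(x-u))^2 dx = \int_{-\delta}^{\delta} \phi(x)^2 dx + \int_{\delta}^{1/2} (\phi(x) - \phi(x-u))^2 dx.$$
As $x$ runs through $[\delta,1/2]$, the point $x-u$ runs through $[-1/2,-\delta]$, and $\phi(x)\phi(x-u)$ vanishes for all other $x$. Expanding the square and applying Plancherel's theorem gives
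$$ Q(\phi) = \int_{\mathbb{R}} \phi(x)^2dx - 2\int_{\mathbb{R}} \phi(x)\phi(x-u)dx = \int_{\mathbb{R}} (1 - 2\cos(2\pi u \xi))|\widehat{\phi}(\xi)|^2 d\xi.$$
Therefore $Q(r) = Q(h)$. Any two numbers $y,y' \in [0,M]$ satisfy
$$ (y-y')^2 \leq M|y-y'| \leq M\big((M-y) + (M-y')\big),$$
and so
$$ Q(h) \leq 2\delta M^2 + M\int_{\delta \leq |x| \leq 1/2} (M - h(x))dx \leq 2\delta M^2 + M(M-1) = 2uM^2 - M. \qedhere$$
\end{proof}

\subsection{Test functions.} The next lemma combines the folding inequality with \eqref{eq:yu}. For an even function $P$ and $k \in \mathbb{Z}$ we write $P_k = \int_I P(x)\cos(2\pi kx)dx$; in particular, $P_0 = \int_I P$.

\begin{lemma}\label{lem:test} Let $R \in L^2(I)$ be real and even with
\begin{equation}\label{eq:anti}
R(u-x) = -R(x) \qquad \mbox{for} \quad \delta \leq x \leq 1/2,
\end{equation}
and let $L(x) = \eta\cosh(tx) - b$ with $\eta \geq 0$ and $t,b \in \mathbb{R}$. Suppose that $K = R + L$ is nonnegative on $I$, and set
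$$ P = 2K - L, \qquad B = \int_{-\delta}^{1/2} R(x)^2 dx.$$
Then
$$ P_0 + 2\sum_{k=1}^{\infty} P_k a_k^2 \leq K_0 M + \sqrt{B(2uM^2 - M)}.$$
\end{lemma}
\begin{proof}
By Parseval's identity on $I$ and \eqref{eq:yu}, the left-hand side equals $\frac12\int_I P(h+r)$. Since $h$ and $r$ have the same integral,
\begin{align*}
\int_I L(h-r) &= \eta \iint \big(\cosh(t(x+y)) - \cosh(t(x-y))\big)f(x)f(y)dxdy \\
&= 2\eta\left(\int_{\mathbb{R}} f(x)\sinh(tx)dx\right)^2 \geq 0.
\end{align*}
Together with $K \geq 0$ and $h \leq M$, this yields
$$ \frac12\int_I P(h+r) = \int_I Kh + \int_I Rr - \frac12\int_I L(h-r) \leq K_0M + \int_I Rr.$$
For $\delta \leq x \leq 1/2$ we have $R(x-u) = R(u-x) = -R(x)$, while $r(x-u) = 0$ for $x < \delta$. Hence
$$ \int_I Rr = \int_{-\delta}^{1/2} R(x)(r(x) - r(x-u))dx,$$
and the claim follows from the Cauchy--Schwarz inequality and Lemma \ref{lem:fold}.
\end{proof}

\subsection{Using the support.} As in \cite{green,mo1}, we show that the $a_k$ are not all small by integrating $f$ against a cosine series that has mean zero and is constant on $[-1/4,1/4]$. Let $m_j = 4^{-j}\binom{2j}{j}$ and define
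$$ \gamma_1 = \frac56, \qquad \gamma_{2j} = (-1)^j m_j\frac{6j-4}{6j-3}, \qquad \gamma_{2j+1} = (-1)^j m_j \frac{6j+7}{6j+6} \qquad (j \geq 1).$$
The sequence begins with $5/6,\, -1/3,\, -13/24,\, 1/3,\, 19/48,\, -7/24$.

\begin{lemma}\label{lem:supp} We have
$$ \sum_{k=1}^{\infty} \frac{\gamma_k}{k}a_k = \frac{4\log 2 - 1}{3} > 0.5908.$$
\end{lemma}
\begin{proof}
Let $w = \sqrt{1+z^2}$ be the principal branch. The binomial series
$$ \frac1w = \sum_{j \geq 0} (-1)^jm_jz^{2j}, \qquad w = 1 - \sum_{j \geq 1} \frac{(-1)^jm_j}{2j-1}z^{2j} = 1 + \sum_{j \geq 0}\frac{(-1)^jm_j}{2j+2}z^{2j+2}$$
show that, for $0 < |z| < 1$,
$$ \Psi(z) := \sum_{k=1}^{\infty}\gamma_kz^k = \frac{1+z}{w} + \frac{(1+z)w}{3z} - \frac13\left(z + \frac1z\right) - \frac43.$$
The right-hand side continues analytically across the arc $z = e^{i\theta}$, $|\theta| < \pi/2$. It is real on this arc, because there $1+z = 2\cos(\theta/2)e^{i\theta/2}$ and $w = \sqrt{2\cos\theta}\,e^{i\theta/2}$.

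Since $\gamma_k = O(k^{-1/2})$, the series $G(z) = \sum_{k\geq1} \gamma_kz^k/k$ converges uniformly on the closed unit disk. It satisfies $zG'(z) = \Psi(z)$, so it also continues across the arc, and
$$ \frac{d}{d\theta}\operatorname{Re} G(e^{i\theta}) = -\operatorname{Im}\Psi(e^{i\theta}) = 0 \qquad \mbox{for} \quad |\theta| < \pi/2.$$
Consequently
$$ \sum_{k=1}^{\infty}\frac{\gamma_k}{k}\cos(2\pi kx) = G(1) \qquad \mbox{for} \quad |x| \leq 1/4.$$
For $0 \leq z \leq 1$, differentiating and comparing values at $0$ shows that
$$ G(z) = \frac43\log\frac{2(z+w)}{1+w} + \frac13\left(w - 1 - z - \frac{z}{1+w}\right).$$
Thus $G(1) = (4\log 2 - 1)/3$, and it remains to integrate the cosine series against $f$.
\end{proof}

\subsection{Conclusion of the argument.} We now fix
$$ \delta = \frac{1}{24}, \qquad u = \frac{13}{24}, \qquad b = \frac{\cosh 5u}{\sinh 5}, \qquad L(x) = \frac{\cosh 10x}{\sinh 5} - b \quad (x \in \mathbb{R}),$$
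so that $L(u/2) = 0$. Writing $\log^+ = \max(\log, 0)$, we let $R$ be the even function with
$$ R(x) = \begin{cases} L(u-x) + \frac12\log^+(\delta/x) \quad &\mbox{if } 0 < x \leq u/2,\\ -L(x) &\mbox{if } u/2 \leq x \leq 1/2.\end{cases}$$
The logarithmic term vanishes for $x \geq \delta$, so \eqref{eq:anti} holds. By the addition formula for $\cosh$,
\begin{equation}\label{eq:K}
K(x) = R(x) + L(x) = \begin{cases} 2b\big(\cosh(5u - 10|x|) - 1\big) + \frac12\log^+(\delta/|x|) \quad &\mbox{if } 0 < |x| \leq u/2,\\ 0 &\mbox{if } u/2 \leq |x| \leq 1/2,\end{cases}
\end{equation}
which is nonnegative. So Lemma \ref{lem:test} applies. The numerical facts we need do not involve $f$ and are verified in \S\ref{sec:num}.

\begin{lemma}\label{lem:num} For this choice of $R$ and $L$, we have $P_k > 0$ for all $k \geq 1$, and
$$ K_0 \leq 0.2351, \qquad P_0 \geq 0.3716, \qquad B \leq 0.3248, \qquad \sum_{k=1}^{\infty}\frac{\gamma_k^2}{k^2P_k} \leq 1.74.$$
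\end{lemma}

\begin{proof}[Proof of the full result]
Lemma \ref{lem:supp}, the Cauchy--Schwarz inequality and Lemma \ref{lem:num} give
$$ 0.5908^2 \leq \left(\sum_{k=1}^{\infty}\frac{\gamma_k^2}{k^2P_k}\right)\left(\sum_{k=1}^{\infty}P_ka_k^2\right) \leq 1.74\sum_{k=1}^{\infty}P_ka_k^2.$$
Inserting this into Lemma \ref{lem:test}, we obtain
$$ 0.2351\,M + \sqrt{0.3248\left(\frac{13}{12}M^2 - M\right)} \geq 0.3716 + \frac{2\cdot 0.5908^2}{1.74} \geq 0.7728. \qedhere$$
\end{proof}

\begin{proof}[Proof of the corollary]
Let $A \subset \{1,\dots,n\}$ be $g$-Sidon and let $F$ be the characteristic function of $\bigcup_{a \in A}[a-1,a)$. The function $F*F$ is linear between consecutive integers, and its value at an integer $m$ is the number of pairs $(a,a') \in A \times A$ with $a+a' = m+1$. Hence $F*F \leq g$. The function $x \mapsto F(2nx + n/2)$ is supported in $[-1/4,1/4]$, has integral $|A|/(2n)$, and its autoconvolution is at most $g/(2n)$. The theorem gives $|A|^2 \leq 2gn/1.355 \leq 1.215^2gn$.
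\end{proof}

\subsection{Numerical values.}\label{sec:num} It remains to evaluate the constants.

\begin{proof}[Proof of Lemma \ref{lem:num}]
\emph{The integrals.} We have
$$ \sinh 5 = 74.203210\ldots, \qquad \cosh 5u = 7.535447\ldots, \qquad \sinh 5u = 7.468799\ldots,$$
and $b = 0.101551\ldots$. Integrating \eqref{eq:K} and using $L_0 = 1/5 - b$, we find
$$ K_0 = 2b\left(\frac{\sinh 5u}{5} - u\right) + \delta = 0.23503\ldots, \qquad P_0 = 2K_0 - \frac15 + b = 0.37163\ldots.$$
Since $R$ is even and satisfies \eqref{eq:anti}, we have $B = 2\int_0^{u/2}R^2$. Expanding the square gives $B = B_1 + B_2 + B_3$, where
\begin{align*}
B_1 &= 2\int_{u/2}^{u}L(x)^2dx = \frac{10u + \sinh 20u - \sinh 10u}{20\sinh^2 5} - \frac{2b(\sinh 10u - \sinh 5u)}{5\sinh 5} + ub^2,\\
B_2 &= 2\int_0^{\delta}L(u-x)\log\frac{\delta}{x}\,dx = \frac{1}{24\sinh 5}\sum_{j=0}^{\infty}\frac{(-1)^je^{10u} + e^{-10u}}{j!\,(j+1)^2}\left(\frac{5}{12}\right)^j - \frac{b}{12},\\
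B_3 &= \frac12\int_0^{\delta}\log^2\frac{\delta}{x}\,dx = \frac{1}{24}.
\end{align*}
For $B_2$ we used $\int_0^1 y^j\log(1/y)dy = (j+1)^{-2}$. The values are $B_1 = 0.17720\ldots$ and $B_2 = 0.10591\ldots$, and $B = 0.32478\ldots$.

\smallskip
\emph{The cosine coefficients.} Let $\Si(y) = \int_0^y t^{-1}\sin t\,dt$. For $k \geq 1$,
$$ L_k = \frac{5(-1)^k}{25 + \pi^2k^2}, \qquad \int_0^{\delta}\log\frac{\delta}{x}\,\cos(2\pi kx)dx = \frac{\Si(2\pi k\delta)}{2\pi k}$$
and
$$ 2\int_0^{u/2}\big(\cosh(5u-10x) - 1\big)\cos(2\pi kx)dx = \frac{5\sinh 5u - 25\sin(\pi ku)/(\pi k)}{25 + \pi^2k^2}.$$
Therefore $kP_k = k(2K_k - L_k) = s_k + q_k$, where
$$ s_k = \frac{1}{\pi}\Si\left(\frac{\pi k}{12}\right), \qquad q_k = \frac{(\alpha - 5(-1)^k)k - \alpha'\sin(13\pi k/24)}{25 + \pi^2k^2},$$
with $\alpha = 20b\sinh 5u = 15.16935\ldots$ and $\alpha' = 100b/\pi = 3.23248\ldots$. Both $s_k$ and $q_k$ are positive, so $P_k > 0$. We have to bound the sum of the numbers
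$$ T_k = \frac{\gamma_k^2}{k^2P_k} = \frac{\gamma_k^2}{k(s_k + q_k)}.$$

\smallskip
\emph{The first twenty terms.} The table lists $s_k$ and $q_k$ with an error of at most $10^{-5}$, together with the resulting upper bound for $T_k$.
$$
\begin{array}{r|ccc||r|ccc}
k & s_k & q_k & T_k \leq & k & s_k & q_k & T_k \leq \\ \hline
1 & 0.08302 & 0.48651 & 1.2194 & 11 & 0.58583 & 0.18232 & 0.0076\\
2 & 0.16415 & 0.32841 & 0.1128 & 12 & 0.58949 & 0.08214 & 0.0060\\
3 & 0.24159 & 0.55782 & 0.1224 & 13 & 0.58622 & 0.15513 & 0.0056\\
4 & 0.31368 & 0.21355 & 0.0527 & 14 & 0.57725 & 0.07425 & 0.0046\\
5 & 0.37898 & 0.36168 & 0.0424 & 15 & 0.56395 & 0.13417 & 0.0044\\
6 & 0.43633 & 0.16645 & 0.0236 & 16 & 0.54771 & 0.06267 & 0.0038\\
7 & 0.48486 & 0.28146 & 0.0198 & 17 & 0.52995 & 0.11985 & 0.0037\\
8 & 0.52406 & 0.11963 & 0.0132 & 18 & 0.51196 & 0.05751 & 0.0033\\
9 & 0.55378 & 0.21868 & 0.0115 & 19 & 0.49494 & 0.10609 & 0.0032\\
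10 & 0.57420 & 0.10358 & 0.0083 & 20 & 0.47990 & 0.05079 & 0.0029
\end{array}
$$
Adding these bounds gives $T_1 + \dots + T_{20} \leq 1.6712$.

\smallskip
\emph{The tail.} Let $k \geq 21$. For $y > 0$,
$$ \frac{\pi}{2} - \Si(y) = \int_0^{\infty}e^{-yt}\,\frac{\cos y + t\sin y}{1+t^2}dt \leq \frac1y,$$
which gives $s_k \geq 1/2 - 12/(\pi^2k) \geq 1/2 - 1.22/k$. The numerator of $q_k$ is at least $10.16k - 3.24 \geq 10k$ and its denominator is at most $10k^2$, so $q_k \geq 1/k$. Thus
$$ s_k + q_k \geq \frac12 - \frac{0.22}{k} \geq 0.48.$$
The sequence $(j+1/4)m_j^2$ is increasing, because $(4j+5)(2j+1)^2 = (4j+1)(2j+2)^2 + 1$, and it tends to $1/\pi$ by Wallis' formula. Taking $j = \lfloor k/2 \rfloor$, we get
$$ \gamma_k^2 \leq \frac{2}{\pi(k - 1/2)}\left(1 + \frac{1}{3k+3}\right)^2 \leq \frac{2}{\pi(k-1)}\left(1 + \frac{1}{3k+3}\right) \leq \frac{0.65}{k-1}.$$
It follows that
$$ \sum_{k=21}^{\infty}T_k \leq \frac{0.65}{0.48}\sum_{k=21}^{\infty}\frac{1}{k(k-1)} = \frac{0.65}{0.48 \cdot 20} < 0.0678.$$
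The whole sum is therefore less than $1.6712 + 0.0678 < 1.74$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{crt} J. Cilleruelo, I. Ruzsa and C. Trujillo, Upper and lower bounds for finite $B_h[g]$ sequences, J. Number Theory 97 (2002), 26--34.

\bibitem{crv} J. Cilleruelo, I. Ruzsa and C. Vinuesa, Generalized Sidon sets, Adv. Math. 225 (2010), 2786--2807.

\bibitem{cs} A. Cloninger and S. Steinerberger, On suprema of autoconvolutions with an application to Sidon sets, Proc. Amer. Math. Soc. 145 (2017), 3191--3200.

\bibitem{repo} D. Davis, P. Ivanisvili, T. Tao and contributors, Optimization constants in mathematics, constant $C_{1a}$, \texttt{github.com/teorth/optimizationproblems}, 2026.

\bibitem{green} B. Green, The number of squares and $B_h[g]$ sets, Acta Arith. 100 (2001), 365--390.

\bibitem{ix} P. Ivanisvili and X. Xie, Grokability in five inequalities, arXiv:2605.05193.

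\bibitem{kp} S. Kim and M. Pilanci, AI-assisted discovery of convex relaxations via dual agents, arXiv:2606.31182.

\bibitem{mo1} G. Martin and K. O'Bryant, The symmetric subset problem in continuous Ramsey theory, Experiment. Math. 16 (2007), 145--165.

\bibitem{mo2} G. Martin and K. O'Bryant, The supremum of autoconvolutions, with applications to additive number theory, Illinois J. Math. 53 (2009), 219--235.

\bibitem{mv} M. Matolcsi and C. Vinuesa, Improved bounds on the supremum of autoconvolutions, J. Math. Anal. Appl. 372 (2010), 439--447.

\bibitem{sch} A. Schinzel and W. M. Schmidt, Comparison of $L^1$- and $L^{\infty}$-norms of squares of polynomials, Acta Arith. 104 (2002), 283--296.

\bibitem{yu} G. Yu, An upper bound for $B_2[g]$ sets, J. Number Theory 122 (2007), 211--220.

\end{thebibliography}

\end{document}
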